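\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\Con}{\mathcal{C}_o^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\bd}{\mathrm{bd}\,}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\lin}{\mathrm{lin}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Subspace concentration without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subspace concentration condition is shown to characterize the cone-volume measures of convex sets centered by an exponential weight, and the measure determines the set up to dilations of direct summands. For convex bodies with centroid at the origin we also settle the equality case of the affine subspace concentration inequality, and we find the optimal stability exponent of the linear one.
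\end{abstract}
\maketitle

\section{Introduction}

Write $\Kon$ for the family of convex bodies $K\subset\R^n$ with $0\in\inte K$, and call $K$ {\em centered} if its centroid is $0$. The {\em cone-volume measure} of $K\in\Kon$ assigns to a Borel set $\eta\subseteq S^{n-1}$ the value
\[
\V_K(\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}\ip{x}{\nu_K(x)}\dd\mathcal H^{n-1}(x),
\]
where $\nu_K$ is the Gauss map. Its total mass is the volume $\V(K)$. A finite Borel measure $\mu$ on $S^{n-1}$ satisfies the {\em subspace concentration condition} if
\begin{equation}\label{eq:scc}
\mu(L\cap S^{n-1})\le\frac{\dim L}{n}\,\mu(S^{n-1})
\end{equation}
for all subspaces $L$, and if equality occurs only when $\mu$ is concentrated on $L\cup\overline L$ for some subspace $\overline L$ complementary to $L$.

B\"or\"oczky, Lutwak, Yang \& Zhang \cite{BLYZ} proved that an even non-zero measure satisfies this condition if and only if it is the cone-volume measure of an origin-symmetric body. Both implications have been extended beyond the symmetric case, but to different classes of bodies. The condition is necessary for centered polytopes by Henk \& Linke \cite{HL}, and for centered bodies by B\"or\"oczky \& Henk \cite{BH16}. It is not sufficient there: the cone volumes of a centered simplex are all equal. If the origin may lie anywhere in the body, it is sufficient by Chen, Li \& Zhu \cite{CLZ}, but not necessary \cite{Zhu}.

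We extend the theorem of Henk \& Linke to a class in which its converse holds as well. Let $\Con$ consist of all closed convex sets $K\subset\R^n$, bounded or not, which contain no line and have $0\in\inte K$. For $K\in\Con$ there is exactly one $\xi_K\in\R^n$ such that the measure $\e^{-\ip{\xi_K}{x}}\dd x$ on $K$ is finite and has centroid $0$. Let $\Psi(K)$ be its mass, and put
\begin{equation}\label{eq:omega}
\omega_K(\eta)=\frac1{n\Psi(K)}\int_{\nu_K^{-1}(\eta)}\ip{x}{\nu_K(x)}\,\e^{-\ip{\xi_K}{x}}\dd\mathcal H^{n-1}(x).
\end{equation}
This is a probability measure. We have $\xi_K=0$ exactly for centered bodies, and then $\omega_K=\V_K/\V(K)$. For compact $K$, both $\Psi$ and $\omega_K$ were introduced by Liu, Sun \& Xiong \cite{LSX} in their proof of the centered logarithmic Brunn--Minkowski inequality, which builds on the symmetric case \cite{OAI}. They leave aside the question of which measures occur. Our main result answers it.

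\begin{theorem}\label{thm:main}
A Borel probability measure $\mu$ on $S^{n-1}$ satisfies the subspace concentration condition if and only if $\mu=\omega_K$ for some $K\in\Con$.
\end{theorem}

The set $K$ is bounded precisely when $\mu$ is not concentrated on a closed hemisphere, and it is a polyhedron precisely when $\mu$ has finite support. To describe all solutions, let $h_K\colon S^{n-1}\to(0,\infty]$ be the support function and
\[
\Phi_\mu(K)=\ln\Psi(K)-n\int_{S^{n-1}}\ln h_K\dd\mu\ \in[-\infty,\infty).
\]

\begin{theorem}\label{thm:unique}
Let $K,M\in\Con$ and let $\mu$ be a Borel probability measure on $S^{n-1}$. Then $\omega_K=\mu$ if and only if $K$ maximizes $\Phi_\mu$ on $\Con$. Moreover, $\omega_K=\omega_M$ if and only if
\[
K=K_1+\dots+K_r,\qquad M=c_1K_1+\dots+c_rK_r
\]
with $c_i>0$, $K_i\subset E_i$ and $\R^n=E_1\oplus\dots\oplus E_r$.
\end{theorem}

For centered bodies the second assertion is \cite[Theorem 1.3]{LSX}, and for compact sets Theorem \ref{thm:unique} is essentially contained in that paper. The new point is that unbounded sets are admitted, as Theorem \ref{thm:main} requires. Together the two theorems give a necessary and sufficient condition in the logarithmic Minkowski problem for centered bodies.

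\begin{corollary}\label{cor:centered}
A Borel probability measure $\mu$ on $S^{n-1}$ is the cone-volume measure of a centered convex body if and only if it satisfies the subspace concentration condition and one, equivalently every, maximizer $K$ of $\Phi_\mu$ satisfies $\int u\,h_K(u)^{-1}\dd\mu(u)=0$.
\end{corollary}

These $n$ equations involve the maximizer, and we do not obtain a closed formula for them in terms of $\mu$. They are non-linear already for trapezoids of area one, where the cone volumes of the parallel sides obey $\sqrt{1-3\gamma_1}+\sqrt{1-3\gamma_2}=1$.

Unbounded sets also yield new information on centered bodies. Wu \cite{Wu} found an affine version of the subspace concentration condition and proved it for centered smooth reflexive polytopes. Its inequality was extended to centered polytopes by Freyer, Henk \& Kipp \cite{FHK}, and to centered bodies by Eller \& Freyer \cite{EF}. The equality case was left open in \cite{FHK}, apart from special subspaces. We obtain it in general. Affine subspaces $A,\overline A\subset\R^n$ are {\em complementary} if $A\times\{1\}$ and $\overline A\times\{1\}$ span complementary subspaces of $\R^{n+1}$.

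\begin{theorem}\label{thm:affine}
Let $K\in\Kon$ be centered and let $A\subsetneq\R^n$ be a non-empty affine subspace. Then
\[
\V_K(\{u: u/h_K(u)\in A\})\le\frac{\dim A+1}{n+1}\,\V(K).
\]
Equality holds if and only if there is an affine subspace $\overline A$, complementary to $A$, with $u/h_K(u)\in A\cup\overline A$ for $\V_K$-almost all $u$. In this case $K$ is the convex hull of two convex sets lying in complementary affine subspaces.
\end{theorem}

Finally, B\"or\"oczky \& Henk \cite{BH17} showed that a centered body with deficit $\varepsilon$ in \eqref{eq:scc} has volume distance $O(\varepsilon^{1/5})$ from a direct sum. Our proof of \eqref{eq:scc} leads to the optimal order.

\begin{theorem}\label{thm:stab}
Let $K\in\Kon$ be centered, let $L$ be a $k$-dimensional subspace, $0<k<n$, and let $\V_K(L\cap S^{n-1})=\frac{k-\varepsilon}{n}\V(K)$. Then there is a compact convex set $M$ in a subspace complementary to $L^\perp$ such that
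\[
\V\big(K\,\triangle\,(M+(K\cap L^\perp))\big)\le C_n\sqrt\varepsilon\;\V(K),
\]
where $C_n$ depends only on $n$. The exponent $1/2$ is best possible for all $n$ and $k$.
\end{theorem}

The theorems are proved in the last section. Necessity in Theorem \ref{thm:main} rests, as in \cite{HL}, on the log-concavity of sections. Sufficiency follows the variational scheme of \cite{BLYZ}, with the weight in place of symmetry; the weight plays the role of the soliton vector field in toric geometry \cite{WZ}. Section \ref{sec:log} is needed only for Theorem \ref{thm:unique} and Corollary \ref{cor:centered}.

\section{Preliminaries}

For convex sets we refer to Schneider \cite{Sch}. The unit ball is $B^n$, the polar of $K$ is $K^\circ$, and $K|L$ is the orthogonal projection onto $L$. For $K\in\Con$ the set $K^\circ$ is compact and has interior points. The letters $c,C$ denote positive constants which may change from line to line.

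We use two standard facts on log-concave functions (cf.~\cite{CS} and \cite[Section 5]{LV}).
\begin{enumerate}
\item[(L1)] Let log-concave functions $f_j$ converge almost everywhere to a log-concave $f$ with $0<\int f<\infty$. Then the convergence is locally uniform in the interior of the support of $f$, and $f,f_j\le C\e^{-c|x|}$ for all large $j$.
\item[(L2)] A log-concave probability density $\rho$ with centroid $0$ and covariance matrix $I$ satisfies $\rho\ge c$ on $cB^n$ and $\rho\le C\e^{-c|x|}$, with constants depending only on $n$.
\end{enumerate}

Call a log-concave $f$ {\em admissible} if $0$ is interior to its support and $Z_f(\xi)=\int f(x)\e^{-\ip{\xi}{x}}\dd x$ is finite for some $\xi$. For $K\in\Con$ the indicator $1_K$ is admissible, as one sees by taking $-\xi\in\inte K^\circ$.

\begin{lemma}\label{lem:tilt}
For admissible $f$ the function $Z_f$ attains its minimum $\Psi(f)$ at a unique point $\xi_f$, and this is the only $\xi$ for which $f\e^{-\ip{\xi}{\cdot}}$ is integrable with centroid $0$. Put $\rho_f=f\e^{-\ip{\xi_f}{\cdot}}/\Psi(f)$. If admissible $f_j$ converge to $f$ almost everywhere, then $\xi_{f_j}\to\xi_f$ and $\Psi(f_j)\to\Psi(f)$. In particular, {\rm(L1)} applies to $\rho_{f_j}\to\rho_f$.
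\end{lemma}
\begin{proof}
The set where $Z_f$ is finite is open by (L1), and there $Z_f$ is smooth and strictly convex. Moreover, $Z_f$ is lower semicontinuous by Fatou's lemma, and it tends to infinity with $|\xi|$ because $f\ge c$ near $0$. So it has exactly one critical point, its minimizer. By (L1), applied to $f_j\e^{-\ip{\xi_f}{\cdot}}$, we have $Z_{f_j}\to Z_f$ uniformly near $\xi_f$. By convexity the minimizers and the minima converge.
\end{proof}

For $f=1_K$ we write $Z_K,\xi_K,\Psi(K),\rho_K$. Note that $\Psi(\lambda K)=\lambda^n\Psi(K)$ and that $\Psi$ is monotone under inclusion. For a bounded function $g$ on $S^{n-1}$ let
\[
K[g]=\{x:\ip{x}{u}\le h_K(u)\,\e^{g(u)}\text{ for all }u\in S^{n-1}\}.
\]
If $|g|\le a$, then $\e^{-a}K\subseteq K[g]\subseteq\e^aK$. The next lemma is Aleksandrov's variational formula in our setting; for compact $K$ and continuous $g$ see \cite[Section 2]{LSX}.

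\begin{lemma}\label{lem:var}
Let $K\in\Con$ and let $g$ be bounded and lower semicontinuous. Then both $\ln Z_{K[tg]}(\xi_K)$ and $\ln\Psi(K[tg])$ have right derivative $n\int g\dd\omega_K$ at $t=0$.
\end{lemma}
\begin{proof}
The radial function $r_t$ of $K[tg]$ is given by
\[
r_t(\theta)^{-1}=\sup\{\ip{\theta}{y}_+\,\e^{-tg(y/|y|)}: y\in K^\circ\setminus\{0\}\}.
\]
If $r_0(\theta)=\infty$, then $r_t(\theta)=\infty$. For almost all other $\theta\in S^{n-1}$ the point $r_0(\theta)\theta$ has a unique outer unit normal $\nu$. Then $\nu/h_K(\nu)$ is the only maximizer of $\ip{\theta}{\cdot}$ on $K^\circ$. For small $t$ only points close to it matter in the supremum, so lower semicontinuity gives $\ln r_t(\theta)=\ln r_0(\theta)+tg(\nu)+o(t)$ as $t\downarrow0$.

By (L1), $\e^{-\ip{\xi}{x}}\le C\e^{-c|x|}$ on $2K$, uniformly for $\xi$ near $\xi_K$. Under radial projection, $\ip{x}{\nu_K(x)}\dd\mathcal H^{n-1}$ corresponds to $r_0(\theta)^n\dd\theta$. Hence polar coordinates and dominated convergence yield
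\[
\frac{Z_{K[tg]}(\xi_t)-Z_K(\xi_t)}{t}\to n\Psi(K)\int g\dd\omega_K\qquad\text{whenever }\xi_t\to\xi_K.
\]
The quotient $(\Psi(K[tg])-\Psi(K))/t$ lies between the two quotients obtained for $\xi_t=\xi_{K[tg]}$ and $\xi_t=\xi_K$. Lemma \ref{lem:tilt} finishes the proof.
\end{proof}

Taking $g=1$ shows that $\omega_K$ is a probability measure. The same polar coordinates show that $\ln h_K$ is $\omega_K$-integrable, since $c\le h_K(\nu_K(x))\le|x|$.

We close with three remarks. First, for $T\in\mathrm{GL}(n)$ the measure $\omega_{TK}$ is the image of $\omega_K$ under $u\mapsto T^{-\intercal}u/|T^{-\intercal}u|$. So complementary subspaces may always be assumed orthogonal.

Second, we call $K$ a {\em direct sum} if $K=K_1+K_2$ with summands in complementary non-zero subspaces. If these are $L$ and $L^\perp$, with $\dim L=k$, then Fubini's theorem gives
\begin{equation}\label{eq:product}
\omega_K=\frac kn\,\omega_{K_1}+\frac{n-k}n\,\omega_{K_2}.
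\end{equation}

Third,
\begin{equation}\label{eq:recon}
K=\{x:\ip{x}{u}\le h_K(u)\text{ for all }u\in\Omega\}\qquad\text{whenever }\omega_K(\Omega)=1.
\end{equation}
Indeed, the segments from a point $x\notin K$ to $\inte K$ cross $\bd K$ in a set of positive measure, and each supporting hyperplane at a crossing point separates $x$ from $K$. In particular, if $\omega_K$ is concentrated on $L\cup L^\perp$, then $K=(K\cap L)+(K\cap L^\perp)$.

\section{Log-affine sections}

For the equality case we need Dubuc's theorem \cite{Dub} on the Pr\'ekopa--Leindler inequality. Let $0<\lambda<1$ and let $g_0,g_1,g$ be log-concave probability densities with $g((1-\lambda)y+\lambda y')\ge g_0(y)^{1-\lambda}g_1(y')^\lambda$ for all $y,y'$. Then $g_1=g_0(\cdot-b)$ and $g=g_0(\cdot-\lambda b)$ almost everywhere, for some vector $b$.

\begin{lemma}\label{lem:sections}
Let $K\in\Con$ and let $L$ be a $k$-dimensional subspace, $0<k<n$. Let $Q$ be the closure of $K|L$, and put
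\[
f(x)=\int_{L^\perp}\rho_K(x+y)\dd y,\qquad J=\int_Qf(x)\ln\frac{f(0)}{f(x)}\dd x.
\]
Then $J\ge0$ and $n\,\omega_K(L\cap S^{n-1})\le k-J$. If $J=0$, then $K=M+(K\cap L^\perp)$ with $M$ in a subspace complementary to $L^\perp$.
\end{lemma}
\begin{proof}
By Pr\'ekopa's theorem, $f$ is a log-concave probability density on $L$. It is positive on $\inte Q$ and has centroid $0$. Choose $b\in L$ with $\ln f(x)\le\ln f(0)+\ip{b}{x}$ for all $x$. Then
\[
J=\int_Qf(x)\big(\ln f(0)+\ip{b}{x}-\ln f(x)\big)\dd x\ge0,
\]
and $J=0$ forces $\ln f$ to be affine on $\inte Q$.

Let $g=-1_{L\cap S^{n-1}}$, $t\ge0$ and $\lambda=\e^{-t}$. Then $K[tg]=K\cap(\lambda Q+L^\perp)$. Log-concavity and Jensen's inequality give
\[
\frac{Z_{K[tg]}(\xi_K)}{\Psi(K)}=\lambda^k\int_Qf(\lambda x)\dd x
\ge\lambda^k\int_Qf(x)\Big(\frac{f(0)}{f(x)}\Big)^{1-\lambda}\dd x\ge\lambda^k\e^{(1-\lambda)J}.
\]
At $t=0$ both ends equal $1$. Differentiating by Lemma \ref{lem:var}, we get $-n\,\omega_K(L\cap S^{n-1})\ge-k+J$.

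Now let $J=0$. For $x\in\inte Q$ consider the probability density $g_x(y)=\rho_K(x+y)/f(x)$ on $L^\perp$. As $\ln f$ is affine, it is jointly log-concave in $(x,y)$. Dubuc's theorem shows that $g_x=g_0(\cdot-Tx)$ for a map $T\colon\inte Q\to L^\perp$ which preserves convex combinations. Since $T0=0$, it extends to a linear map on $L$. Comparing supports and taking closures, we obtain $K=\{x+Tx:x\in Q\}+(K\cap L^\perp)$.
\end{proof}

\section{Logarithmic combinations}\label{sec:log}

The aim of this section is the following result.

\begin{proposition}\label{prop:log}
Let $\Omega\subseteq S^{n-1}$ span $\R^n$, and let $h_0,h_1\colon\Omega\to[c,\infty)$. For $t\in[0,1]$ put $h_t=h_0^{1-t}h_1^t$ and
\[
K_t=\{x:\ip{x}{u}\le h_t(u)\text{ for all }u\in\Omega\}\in\Con.
\]
Then $F(t)=\ln\Psi(K_t)$ is concave. If $F$ is affine and no $K_t$ is a direct sum, then $K_1$ is a dilate of $K_0$.
\end{proposition}

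The method is that of \cite{OAI} and \cite{LSX}, where compact sets are treated. In particular, the computation in Lemma \ref{lem:tensor} comes from \cite{OAI}, and the idea of splitting the moment potential by a limiting matrix comes from \cite{LSX}. We give the argument because we need it for unbounded sets.

Call a probability density $\rho=\e^{-U}$ on $\R^n$ {\em regular} if it has centroid $0$, $U$ is smooth, and $D^2U\ge cI$ for some $c>0$. We write $\E$ for integration against $\rho$. By \cite[Lemma 3.1]{LSX} there is a smooth $\varphi$ with bounded, positive definite Hessian such that $z\mapsto x=\nabla\varphi(z)$ is a diffeomorphism of $\R^n$ which carries $\e^{-\varphi}\dd z$ to $\rho\dd x$. We regard $\tau=D^2\varphi(z)$ as a function of $x$. Then
\begin{equation}\label{eq:MA}
\ln\det\tau=U(x)-\varphi(z).
\end{equation}

From now on $\nabla,D,D_j$ refer to $x$, except when applied to $\varphi$, and repeated indices are summed. The derivative in $z_k$ is $\partial_k=\tau_{kj}D_j$, and its adjoint in $L^2(\rho)$ is $\partial_k^*=x_k-\partial_k$. The adjoint of $\nabla$ is $\nabla^*W=\ip{\nabla U}{W}-\mathrm{div}\,W$. Applied to the rows of $\tau$ it gives $\nabla^*\tau=x$. Hence
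\begin{equation}\label{eq:stein}
\E\ip{x}{\nabla g}=\E\,\tr(\tau D^2g)
\end{equation}
for smooth $g$ with derivatives of polynomial growth. For $v\in C_c^\infty(\R^n)$ put
\[
P=\tau D^2v,\qquad W_i=\partial_k^*P_{ik},\qquad\sigma=\nabla^*W.
\]
Integration by parts shows, for smooth $g$,
\begin{equation}\label{eq:pair}
\E[\sigma g]=\E\ip{W}{\nabla g}=\E\,\tr(P\tau D^2g).
\end{equation}
We take two more facts from \cite[Section 3.1 and Lemma 3.2]{LSX}: the field $W$ is a gradient with respect to $z$, and the functions $\sigma$ are dense in the orthogonal complement of the affine functions in $L^2(\rho)$. Finally, let
\[
\Gamma(g)=\ip{\tau\nabla g}{\nabla g},\qquad|DP|_\tau^2=\tau_{kl}\,\tr\!\big(\tau^{-1}(D_kP)\,\tau\,(D_lP)^\intercal\big).
\]

\begin{lemma}\label{lem:tensor}
$\E\sigma^2\ge\E\ip{D^2U\,W}{W}+\E\,\tr(D^2U\,P^2\tau)+\frac12\E|DP|_\tau^2$.
\end{lemma}
\begin{proof}
Two integrations by parts give $\E\sigma^2=\E\ip{D^2U\,W}{W}+\E\,\tr((DW)^2)$. We have $DW=P+N$ with
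\[
N_{ij}=\partial_k^*D_jP_{ik}-(D_j\tau_{kl})D_lP_{ik}.
\]
Both $(DW)\tau=(\partial_jW_i)$ and $P\tau$ are symmetric, so $\tr N^2\ge0$. Differentiating $\nabla^*\tau=x$ and integrating against $P^2$ yields
\[
\E\,\tr(D^2U\,P^2\tau)=\E\,\tr P^2-\E[(D_i\tau_{lj})D_j(P^2)_{il}].
\]
Moving $\partial_k^*$ to the other factor in $\E\,\tr(PN)$, we arrive at
\[
\E\,\tr((DW)^2)-\E\,\tr(D^2U\,P^2\tau)=\E\,\tr N^2+\E R,
\]
where
\[
R=2(\partial_kP_{ji})D_jP_{ik}-2P_{ji}(D_j\tau_{kl})D_lP_{ik}+(D_i\tau_{lj})D_j(P^2)_{il}.
\]

Both $R$ and $|DP|_\tau$ are invariant under linear changes of coordinates, so we may assume $\tau=I$ at a given point. There $P$ is symmetric and $D_k\tau_{ij}=\varphi_{ijk}$ is symmetric in all indices. The tensors
\[
G_{ikj}=\varphi_{ika}P_{aj}\quad\text{and}\quad T_{ikj}=D_kP_{ij}=G_{ikj}+v_{ikj}
\]
are symmetric in their first two indices. With $[G,T]=G_{ijk}T_{kji}$ we have $R=2[T,T]-[G,T]+\ip{G}{T}$. Let $T^s,G^s$ be the full symmetrizations. Then $H=T-T^s=G-G^s$ satisfies $H_{ijk}+H_{jki}+H_{kij}=0$, whence $[H,H]=-\frac12|H|^2$. Therefore
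\[
R=2|T^s|^2+\tfrac12|H|^2\ge\tfrac12|T|^2=\tfrac12|DP|_\tau^2.\qedhere
\]
\end{proof}

Moment bounds of the following kind are due to Klartag \cite{Kla}.

\begin{lemma}\label{lem:moments}
For $\theta\in S^{n-1}$ and $p\ge1$ we have $\E\ip{\tau\theta}{\theta}^{p+1}\le(p+2)^{p+1}\,\E|\ip{x}{\theta}|^{2p+2}$.
\end{lemma}
\begin{proof}
Let $q=\ip{\tau\theta}{\theta}$, $y=\ip{x}{\theta}$ and $\partial_\theta=\theta_k\partial_k$. Apply $\partial_\theta^2$ to \eqref{eq:MA} and drop the non-negative terms $\tr((\tau^{-1}\partial_\theta\tau)^2)$ and $\ip{D^2U\tau\theta}{\tau\theta}$. This gives $\nabla^*(\tau\nabla q)\le q$. Multiply by $\zeta(x/r)^2q^p$, with a smooth cutoff $\zeta$, integrate, and let $r\to\infty$. Since $\tau$ is bounded, we get $p\,\E[q^{p-1}\Gamma(q)]\le\E q^{p+1}$.

Put $a=\E q^{p+1}$ and $b=\E[y^2q^p]$. We have $\partial_\theta y=q$ and $(\partial_\theta q)^2\le q\,\Gamma(q)$. Integration by parts with the same cutoffs therefore gives
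\[
a=b-p\,\E[y\,q^{p-1}\partial_\theta q]\le b+\sqrt{pab}.
\]
So $a\le(p+2)b$, and H\"older's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:split}
Let $K\in\Con$, and let regular densities $\rho_j$ converge to $\rho_K$ almost everywhere. Suppose that the fields $X_j=\tau_jD^2v_j-\lambda_jI$, with $v_j\in C_c^\infty(\R^n)$ and $\lambda_j\in\R$, satisfy
\[
\E_j\,\tr X_j=0,\qquad\E_j\,\tr X_j^2=1,\qquad\E_j|DX_j|_{\tau_j}^2\to0.
\]
Then $K$ is a direct sum.
\end{lemma}
\begin{proof}
We pass to subsequences freely, and ``locally'' refers to $\inte K$. By (L1), $\rho_j\to\rho_K>0$ locally uniformly.

{\em Step 1: local bounds.} Translate $z$ so that $\varphi_j$ is minimal at $0$, and let $\psi_j\ge0$ be the Legendre transform of $\varphi_j-\varphi_j(0)$. Then $\psi_j(0)=0$, $z=\nabla\psi_j(x)$, $D^2\psi_j=\tau_j^{-1}$, and
\[
\E_j\psi_j\le\E_j\ip{x}{\nabla\psi_j}=\int\ip{\nabla\varphi_j(z)}{z}\e^{-\varphi_j(z)}\dd z=n.
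\]
By convexity, $\psi_j$ and $\nabla\psi_j$ are locally uniformly bounded. So $\psi_j$ converges locally uniformly to a convex $\psi\ge0$, and $\nabla\psi_j\to\nabla\psi$ almost everywhere in $K$.

In particular, the measures $\e^{-\varphi_j}\dd z$ give mass at least $c$ to a fixed ball, which bounds $\varphi_j(0)$ from above. Also $\varphi_j(z)-\varphi_j(0)=\ip{x}{z}-\psi_j(x)$ is locally bounded in $x$. By \eqref{eq:MA} we have locally $\det\tau_j\ge c$, and thus $\|\tau_j^{-1}\|\le C\|\tau_j\|^{n-1}$. By Lemma \ref{lem:moments}, both $\tau_j$ and $\tau_j^{-1}$ are locally bounded in every $L^p$, $p<\infty$.

{\em Step 2: $\psi$ splits.} The Brascamp--Lieb inequality \cite{BL} for $\e^{-\varphi_j}$ reads $\mathrm{Var}_j(g)\le\E_j\Gamma(g)$. For $g=\tr X_j$ and for $g=(\tr X_j^2)^{1/2}$ we have $\Gamma(g)\le n|DX_j|^2_{\tau_j}$. Hence $\tr X_j\to0$ and $\tr X_j^2\to1$ almost everywhere in $K$. In Euclidean norms,
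\[
|X_j|^2\le\|\tau_j\|\,\|\tau_j^{-1}\|\,\tr X_j^2,\qquad|DX_j|^2\le\|\tau_j\|\,\|\tau_j^{-1}\|^2\,|DX_j|_{\tau_j}^2.
\]
So, locally in $L^{3/2}$, the $X_j$ are bounded and $DX_j\to0$. By Poincar\'e's inequality they converge locally in $L^{3/2}$ to a constant matrix $X$, and $\tr X=0$, $\tr X^2=1$.

The matrices $\tau_j^{-1}X_j$ are symmetric, and $\tau_j^{-1}\to D^2\psi$ weakly in $L^3_{\rm loc}$. Thus $(D^2\psi)X$ is symmetric almost everywhere. The mean of $\tau_j^{-1}$ over a small ball dominates the inverse of the mean of $\tau_j$, so the mean of $D^2\psi$ is positive definite. It follows that $X$ is diagonalizable over $\R$, and it is not a multiple of $I$.

Choose coordinates $x=(x',x'')$ such that $x'$ runs through one eigenspace and $x''$ through the sum of the others. The symmetry of $(D^2\psi)X$ implies that the mixed derivatives of $\psi$ in $x'$ and $x''$ vanish. Since $\inte K$ is convex, $\psi(x)=\psi'(x')+\psi''(x'')$ with convex functions $\psi',\psi''$ on the projections $O',O''$ of $\inte K$. In particular, $\psi$ extends to a finite convex function on $O'\times O''$.

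{\em Step 3: the gradients of $\psi$ on $\inte K$ are dense in $\R^n$.} The law of $z=\nabla\psi(x)$ under $\rho_K$ is the weak limit of the measures $\e^{-\varphi_j}\dd z$. So it is log-concave and has convex support. If this support is not $\R^n$, then some $\ip{z}{\theta}$, $\theta\in S^{n-1}$, has a finite essential supremum $m$. For $\gamma\in C^1(\R)$ with $\gamma,\gamma'$ bounded, the identity
\[
\E[\ip{x}{\theta}\gamma(\ip{z}{\theta})]=\E\,\gamma'(\ip{z}{\theta})
\]
holds for each $\rho_j$, and by (L1) also for $\rho_K$. For $\beta>0$ and $Y=\e^{\beta(\ip{z}{\theta}-m)}\le1$ it gives $\E[\ip{x}{\theta}Y]=\beta\,\E Y$. Fix $\delta>0$ with $\E\e^{\delta|x|}<\infty$. By Jensen's inequality,
\[
\e^{\delta\beta}\,\E Y\le\E[\e^{\delta\ip{x}{\theta}}Y]\le\E\e^{\delta|x|}.
\]
But $\E Y\ge c\,\e^{-\delta\beta/2}$ by the definition of $m$. This is a contradiction for large $\beta$.

{\em Step 4: $K$ splits.} Suppose $x_0\in(O'\times O'')\setminus K$. Choose $y\in\inte K^\circ$ with $\ip{y}{x_0}>1$. For $r>0$ pick $x\in\inte K$ such that $z=\nabla\psi(x)$ satisfies $|z-ry|\le1$. For large $r$ we have $z\in rK^\circ$, and so
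\[
\psi(x_0)\ge\psi(x)+\ip{z}{x_0-x}\ge r\ip{y}{x_0}-|x_0|-r.
\]
The right side is unbounded in $r$, which is impossible. Hence $\inte K=O'\times O''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Choose $u_1,u_2,\dots\in\Omega$, with repetitions if necessary, such that the triples $(u_i,h_0(u_i),h_1(u_i))$ are dense among all such triples. These directions already define every $K_t$. With $\chi(r)=\ln(1+\e^r)$ put
\[
U_{j,t}(x)=\frac{|x|^2}{j}+\sum_{i=1}^j\chi\Big(j\,\frac{\ip{x}{u_i}}{h_t(u_i)}-j\Big).
\]
We claim that
\begin{equation}\label{eq:conv}
\e^{-U_{j,t_j}}\to1_{K_t}\quad\text{and}\quad1_{K_{t_j}}\to1_{K_t}\quad\text{off }\bd K_t,\qquad\text{whenever }t_j\to t.
\end{equation}
If $x\notin K_t$, then $x$ violates one fixed inequality by a fixed margin for all large $j$. If $x\in\inte K_t$, consider the convex functions $t'\mapsto\ip{x}{u}_+/h_{t'}(u)$, $u\in\Omega$. They are uniformly bounded on $[0,1]$, and their supremum at $t$ is less than $1$. So they stay below some $\vartheta<1$ near $t$. Both limits follow.

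Let $F_j(t)=\ln\Psi(\e^{-U_{j,t}})$, and let $\rho_{j,t}$ be the corresponding regular density. Both are smooth in $t$ by the implicit function theorem, and $F_j\to F$ by Lemma \ref{lem:tilt}.

Fix $j$ and $t$, and call the summands of $U_{j,t}$ simply $U_0,\dots,U_j$. Each $U_i$ is a convex function of $\e^{-tb_i}x$, where $b_0=0$ and $b_i=\ln(h_1(u_i)/h_0(u_i))$. Using \eqref{eq:stein} we find
\begin{align*}
g:=-\partial_tU_{j,t}&=\sum_ib_i\ip{x}{\nabla U_i},\\
\E\,\partial_t^2U_{j,t}&=\sum_ib_i^2\,\E\big[\ip{D^2U_i\,x}{x}+\tr(D^2U_i\,\tau)\big].
\end{align*}
The function $s=\partial_t\ln\rho_{j,t}$ differs from $g$ by an affine function. It is orthogonal to all affine functions, because mass and centroid do not depend on $t$. Thus $F_j'=\E g$ and $-F_j''=\E\,\partial_t^2U_{j,t}-\E s^2$. For any test function $v$, \eqref{eq:pair} gives
\[
\E[\sigma s]=\E[\sigma g]=\sum_ib_i\,\E\big[\ip{D^2U_i\,W}{x}+\tr(D^2U_i\,P\tau)\big].
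\]
Together with Lemma \ref{lem:tensor} this shows that $-F_j''+\E(\sigma-s)^2-\frac12\E|DP|_\tau^2$ is at least
\[
\sum_i\E\big[\ip{D^2U_i(W-b_ix)}{W-b_ix}+\tr(D^2U_i\,(P-b_iI)^2\tau)\big].
\]
All terms are non-negative, since $(P-b_iI)^2\tau=(P-b_iI)\tau(P-b_iI)^\intercal$. Hence
\begin{equation}\label{eq:local}
\tfrac12\E|DP|_\tau^2\le-F_j''(t)+\E(\sigma-s)^2.
\end{equation}
Letting $\sigma\to s$ in $L^2$ shows that $F_j$, and so $F$, is concave.

Now suppose that $F$ is affine and that no $K_t$ is a direct sum. Then there is $C$ such that for all large $j$, all $t$ and all $v$,
\begin{equation}\label{eq:poincare}
\E\,\tr((P-\lambda I)^2)\le C\,\E|DP|_\tau^2,\qquad\lambda=\tfrac1n\E\,\tr P.
\end{equation}
Otherwise \eqref{eq:conv} and Lemmas \ref{lem:tilt} and \ref{lem:split} would produce a direct sum. Likewise, by (L1) and Lemma \ref{lem:moments}, every moment of $|x|$ and of $\|\tau\|$ is bounded, and $\E|x|^2\ge c$, uniformly in $t$ and large $j$.

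Let $p$ be a homogeneous polynomial of degree $d$, and put
\[
m_j(t)=\frac{\E p}{(\E|x|^2)^{d/2}},\qquad q=p-\frac d2\,\frac{\E p}{\E|x|^2}\,|x|^2.
\]
Then $m_j'=\E[sq]/(\E|x|^2)^{d/2}$, and $\E\,\tr(\tau D^2q)=0$ by \eqref{eq:stein}. By \eqref{eq:pair}, the Cauchy--Schwarz inequality and \eqref{eq:poincare},
\[
(\E[\sigma q])^2=\big(\E\,\tr((P-\lambda I)\tau D^2q)\big)^2\le C\,\E|DP|_\tau^2.
\]
Letting $\sigma\to s$ in \eqref{eq:local} gives $(m_j')^2\le-CF_j''$. The concave functions $F_j$ tend to an affine function, so $\int_\alpha^\beta F_j''\dd t\to0$ for $0<\alpha<\beta<1$. Hence the normalized moments $\lim_jm_j(t)$ of $\rho_{K_t}$ are constant on $(0,1)$, and by \eqref{eq:conv} on $[0,1]$. A density with exponential tails is determined by its moments. So $\rho_{K_1}$ is a rescaling of $\rho_{K_0}$, and $K_1$ is a dilate of $K_0$.
\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
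By Lemma \ref{lem:sections}, $\omega_K$ satisfies \eqref{eq:scc}. If equality holds for $L$, $0<\dim L<n$, then $J=0$ and $K=M+(K\cap L^\perp)$. By \eqref{eq:product}, $\omega_K$ is then concentrated on $L\cup(\lin M)^\perp$. This proves necessity.

For sufficiency, assume first that \eqref{eq:scc} is strict whenever $0<\dim L<n$. This includes the case $n=1$. By compactness of the Grassmannians there is $\delta\in(0,1)$ such that for all these $L$,
\begin{equation}\label{eq:strict}
\mu(\{u:\dist(u,L)<\delta\})\le\frac{\dim L}{n}-\delta.
\end{equation}

Let $K\in\Con$, and let $S^2$ be the covariance matrix of $\rho_K$. Here $S$ is positive definite, with eigenvalues $\lambda_1\le\dots\le\lambda_n$ and orthonormal eigenvectors $e_1,\dots,e_n$. Since $\rho_K(0)=1/\Psi(K)$, (L2) gives
\[
\Psi(K)\le C\lambda_1\cdots\lambda_n\quad\text{and}\quad h_K(u)\ge c\,|Su|.
\]
Put $L_i=\lin\{e_1,\dots,e_i\}$, and let $i(u)$ be the least $i$ with $\dist(u,L_i)<\delta$. Then $|Su|\ge\delta\lambda_{i(u)}$. By \eqref{eq:strict},
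\begin{align*}
\int\ln\lambda_{i(u)}\dd\mu(u)&=\ln\lambda_n-\sum_{i=1}^{n-1}\mu(\{u:i(u)\le i\})\ln\frac{\lambda_{i+1}}{\lambda_i}\\
&\ge\frac1n\sum_{i=1}^n\ln\lambda_i+\delta\ln\frac{\lambda_n}{\lambda_1}.
\end{align*}
Consequently $\Phi_\mu(K)\le C-n\delta\ln(\lambda_n/\lambda_1)$, with $C$ independent of $K$.

Take a maximizing sequence $K_j$. As $\Phi_\mu$ is dilation invariant, we may assume $\lambda_1=1$ for each $K_j$, and then $\lambda_n$ stays bounded. By (L2), $\rho_{K_j}\ge c$ on $cB^n$ and $\rho_{K_j}\le C\e^{-c|x|}$, uniformly in $j$. Thus $cB^n\subseteq K_j$, and $\xi_{K_j}$ and $\ln\Psi(K_j)$ are bounded. Pass to a subsequence along which these two sequences and the polars $K_j^\circ$ converge, and let $K$ be the polar of $\lim K_j^\circ$. Then $1_{K_j}\to1_K$ off $\bd K$.

The limit of $\rho_{K_j}$ is an integrable exponential function on $K$, so $K$ contains no line. Hence $K\in\Con$, and $\Psi(K_j)\to\Psi(K)$ by Lemma \ref{lem:tilt}. Since $h_{K_j}\ge c$ and $h_K\le\liminf h_{K_j}$, Fatou's lemma shows that $K$ maximizes $\Phi_\mu$.

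For continuous $g$ we have $h_{K[tg]}\le h_K\e^{tg}$. Maximality therefore gives
\[
\ln\Psi(K[tg])\le\ln\Psi(K)+nt\int g\dd\mu.
\]
By Lemma \ref{lem:var}, $\int g\dd\omega_K\le\int g\dd\mu$. Applying this also to $-g$ yields $\omega_K=\mu$.

In the remaining case we may assume that $\mu=\frac kn\mu_1+\frac{n-k}n\mu_2$, with probability measures $\mu_1,\mu_2$ on the unit spheres of $L$ and $L^\perp$, $0<k=\dim L<n$. The measure $\mu_1$ satisfies \eqref{eq:scc} in $L$. If equality holds for $L'\subset L$, then it holds for $\mu$ too, and $\mu_1$ is concentrated on $L'\cup(\overline{L'}\cap L)$. So $\mu_1$, and likewise $\mu_2$, satisfies the subspace concentration condition. By induction on $n$ we have $\mu_i=\omega_{K_i}$, and \eqref{eq:product} gives $\mu=\omega_{K_1+K_2}$.
\end{proof}

The two remarks after Theorem \ref{thm:main} follow from \eqref{eq:recon}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
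We have just seen that every maximizer $K$ of $\Phi_\mu$ satisfies $\omega_K=\mu$; that step used no assumption on $\mu$. Conversely, let $\omega_K=\mu$ and let $g$ be continuous. Proposition \ref{prop:log}, with $\Omega=\{h_K<\infty\}$, $h_0=h_K$ and $h_1=h_K\e^g$, and Lemma \ref{lem:var} give
\[
\ln\Psi(K[g])\le\ln\Psi(K)+n\int g\dd\mu.
\]
Let $M\in\Con$ and $M_r=M\cap rB^n$. The function $\ln(h_{M_r}/h_K)$ is upper semicontinuous and bounded above. So it is a decreasing limit of continuous functions $g$, and each of them satisfies $M_r\subseteq K[g]$. Hence
\[
\ln\Psi(M_r)\le\ln\Psi(K)+n\int\ln(h_M/h_K)\dd\mu.
\]
Letting $r\to\infty$ gives $\Phi_\mu(M)\le\Phi_\mu(K)$.

Now let $\omega_K=\omega_M=\mu$, and suppose first that \eqref{eq:scc} is strict for $0<\dim L<n$. The set $\Omega$ where $h_0=h_K$ and $h_1=h_M$ are both finite has full measure. By \eqref{eq:recon}, the sets $K_t$ of Proposition \ref{prop:log} satisfy $K_0=K$ and $K_1=M$. Moreover,
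\[
\Phi_\mu(K_t)\ge F(t)-n\int\ln h_t\dd\mu\ge(1-t)\Phi_\mu(K)+t\,\Phi_\mu(M)=\max\Phi_\mu.
\]
So $F$ is affine and $\omega_{K_t}=\mu$ for all $t$. By \eqref{eq:product} no $K_t$ is a direct sum. Proposition \ref{prop:log} shows that $M$ is a dilate of $K$.

Otherwise we may assume, by Theorem \ref{thm:main}, that $\mu$ is concentrated on $L\cup L^\perp$ with $0<\dim L<n$. By \eqref{eq:recon}, both $K$ and $M$ split along these subspaces. By \eqref{eq:product}, corresponding summands have the same measure, and we conclude by induction on $n$. The converse implication follows from \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:centered}]
By Theorems \ref{thm:main} and \ref{thm:unique}, maximizers exist exactly when $\mu$ satisfies the subspace concentration condition. They are the solutions of $\omega_K=\mu$, and they are linear images of one another. So $\xi_K$ vanishes for all of them or for none. It vanishes exactly when $K$ is a centered body, which we may scale to volume one. Finally, the divergence theorem gives
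\[
n\int\frac{u}{h_K(u)}\dd\omega_K(u)=\frac1{\Psi(K)}\int_{\bd K}\nu_K(x)\,\e^{-\ip{\xi_K}{x}}\dd\mathcal H^{n-1}(x)=-\xi_K.\qedhere
\]
\end{proof}

In the next proof a single infinite cone replaces the sequence of iterated pyramids used in \cite{FHK}. No limit is taken, so the equality case is not lost.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $\|\cdot\|_K$ be the gauge function of $K$, and put
\[
\widehat K=\{(x,s)\in\R^{n+1}:\|x\|_K+s\le1\}\in\mathcal C_o^{n+1}.
\]
Its section at height $s=1-r$ is the centered body $rK$. Under the weight $\e^{(n+1)s}$ the variable $r$ has density proportional to $r^n\e^{-(n+1)r}$, and hence mean $1$. So this is the weight which centers $\widehat K$.

The boundary of $\widehat K$ is the graph of $1-\|x\|_K$. For almost every $x$ its outer normal is proportional to $(u/h_K(u),1)$, where $u=\nu_K(x/\|x\|_K)$. In this parametrization the measure integrated in \eqref{eq:omega} is $\e^{(n+1)(1-\|x\|_K)}\dd x$. This density depends on $\|x\|_K$ only. Therefore $\omega_{\widehat K}$ is the image of $\V_K/\V(K)$ under the map sending $u$ to the direction of $(u/h_K(u),1)$.

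Apply Theorem \ref{thm:main} to $\widehat K$ and $L=\lin(A\times\{1\})$. This gives the inequality. In case of equality, $\omega_{\widehat K}$ is concentrated on $L\cup\overline L$ for a complementary subspace $\overline L$. As $\overline L$ carries positive mass, it meets $\R^n\times\{1\}$. So $\overline L=\lin(\overline A\times\{1\})$ for an affine subspace $\overline A$, which has the required property. By \eqref{eq:recon}, the cone $\widehat K-(0,1)$ is a direct sum of two cones, so its base $K$ is the convex hull of their bases. Conversely, if $\overline A$ exists, the inequalities for $A$ and $\overline A$ add up to $\V(K)\le\V(K)$, so both are equalities.
\end{proof}

For the last proof we use the refined Brunn--Minkowski inequality of Figalli, Maggi \& Pratelli \cite{FMP}. Write $|\cdot|$ for volume in the relevant subspace, and let $E,E'\subset\R^m$ be convex bodies with $|E+E'|^{1/m}\le(1+\beta)(|E|^{1/m}+|E'|^{1/m})$. Then some homothetic copy $E''$ of $E'$ with $|E''|=|E|$ satisfies $|E\triangle E''|\le C\sqrt\beta\,|E|$. Here $C$ depends only on $m$ and on bounds for the ratio of the two volumes.

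\begin{proof}[Proof of Theorem \ref{thm:stab}]
All constants depend only on $n$. By (L2) we may assume, after a linear map, that $B^n\subseteq K\subseteq CB^n$. We use the notation of Lemma \ref{lem:sections}, and put $m=n-k$ and $K_x=(K-x)\cap L^\perp$ for $x\in Q$.

The function $r=(f/f(0))^{1/m}$ is concave and bounded on $Q$. Let $\ell\ge r$ be affine with $\ell(0)=1$, and put $d=\ell-r$. Since $\int f\ell=1$, Lemma \ref{lem:sections} gives
\[
\varepsilon\ge J=m\int_Q(r-1-\ln r+d)\,f\dd x.
\]
Let $Q_0=\{r\ge1/2\}\supseteq\frac12Q$ and $a=\sqrt d+|r-1|$. It follows that $\int_{Q_0}a^2\le C\varepsilon$. On any ray from $0$, concavity shows that the part of $Q$ where $r<1/2$ is at most twice as long as the part where $1/2\le r\le3/4$. The latter lies outside $\frac14\inte Q$. Hence $|Q\setminus Q_0|\le C\varepsilon$.

Let $x\in Q_0$. We have $\frac12(K_0+K_x)\subseteq K_{x/2}$ and $r(x/2)\le\frac12(1+r(x)+d(x))$. By \cite{FMP} there is $t(x)\in L^\perp$, which we may take with $|t(x)|\le C$, such that
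\begin{equation}\label{eq:fmp}
|K_x\triangle(K_0+t(x))|\le C\,a(x).
\end{equation}
By Markov's inequality we can choose $y_0,\dots,y_k\in Q_0$ with $a(y_i)\le C\sqrt\varepsilon$ whose convex hull contains $cB^n\cap L$. Let $T\colon L\to L^\perp$ be the affine map with $T(y_i)=t(y_i)$.

Consider a convex combination $0=\lambda x+\sum_i\lambda_iy_i$, and put
\[
w=\lambda t(x)+\sum_i\lambda_it(y_i)=\lambda(t(x)-T(x))+T(0).
\]
By convexity of $K$, the set $K_0-w$ contains the intersection of $K_x-t(x)$ with all $K_{y_i}-t(y_i)$. So \eqref{eq:fmp} gives
\[
c\,|w|\le|K_0\setminus(K_0-w)|\le C(a(x)+\sqrt\varepsilon).
\]
We may use this with $\lambda=0$ and with some $\lambda\ge c$. Hence the linear part $T'$ of $T$ satisfies $|t(x)-T'x|\le C(a(x)+\sqrt\varepsilon)$. For $M=\{x+T'x:x\in Q\}$ we conclude
\[
\V(K\triangle(M+K_0))=\int_Q|K_x\triangle(K_0+T'x)|\dd x\le C\sqrt\varepsilon.
\]

For optimality, let $K$ be the centered translate of
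\[
\{x:|x_1|,\dots,|x_{n-1}|\le1,\ |x_n|\le1+sx_1\},\qquad0<s<1/2,
\]
and let $L$ be spanned by the first $k$ coordinate vectors. A direct computation gives $\varepsilon=s^2/3$. The volumes of the sections of $K$ parallel to $L^\perp$ vary affinely, with slope $2^ms$. The non-empty sections of $M+(K\cap L^\perp)$ all have the same volume. So the symmetric difference has volume at least $cs$ for every $M$.
\end{proof}

\end{document}
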